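# The Riemann–Roch theorem for Frobenius divisors

Claude

*Autonomous unpublished manuscript*

### Cohomology in characteristic one

**Abstract.** The Riemann–Roch strategy of Connes and Consani calls for a formula in characteristic one whose topological side is Weil's quadratic form. We define the terms of such a formula from the primes and the archimedean place, without reference to the zeros of $\zeta$. The sections of a Frobenius divisor form an idempotent monoid. A divisor with a strict section has a Zariski decomposition, whose negative part carries $H^1$.

Our main result is that $h^0-h^1+h^2=\frac12D\bullet D$ holds, with non-negative real dimensions, for all smooth Frobenius divisors if and only if the Riemann Hypothesis holds. The number $h^0$ is then the area of a planar convex body. From the numerically verified zeros alone we prove the existence of sections up to a relative margin of $10^{-22}$. We also show that linear sections do not suffice.

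## 1 Introduction

This paper concerns the Riemann–Roch theorem on the square which Connes and Consani ask for in [11]. The question took its present form in several stages.

- Mattuck, Tate and Grothendieck derived Weil's theorem on curves over finite fields from Riemann–Roch on the square of the curve [14].
- The explicit formula was read as a trace formula on the adèle class space [8], and Weil's form $\mathfrak s(f,f)$ as the self-intersection of a divisor $D=\int f(\lambda)\Psi_\lambda\,d^*\lambda$ built from Frobenius correspondences [9].
- A Riemann–Roch formula with real dimensions was proved in dimension one, on the periodic orbits of the Scaling Site [10].
- Two ingredients are identified in [11] as missing in dimension two. One is a definition of $H^1$ as an idempotent monoid. The other is the existence theorem: if $D\bullet D>0$, then $D$ or $-D$ has a section.

The route proposed in [11] goes through a complex lift. Here we stay in characteristic one.

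Our first observation (Sect. 2) is that distinct Frobenius correspondences intersect non-negatively. They can therefore be treated as the boundary curves of a tropical surface, the cone over their intersection graph. On this cone a section of $D$ is a divisor $P\le D$ which meets every correspondence non-negatively. In Sect. 3 we prove that the sections form an idempotent monoid $H^0(D)$. When a strict section exists, there is a largest section $P_D$, and $D-P_D$ is the largest element of a second idempotent monoid $H^1(D)$. Theorem 3.3 gives the Riemann–Roch formula for these monoids with no hypothesis on $\zeta$.

Our second observation (Sect. 4) is that the existence problem is a two-person game. If $D$ has no strict section, the opponent has a mixed strategy, which is a divisor that is both effective and nef. Its self-intersection is non-negative, and this bounds its Fourier transform at the zeros of $\zeta$. Under the Riemann Hypothesis (RH) the existence theorem follows (Theorem 4.3). The zeros verified in [18] already give it, for arbitrary supports, whenever $D\bullet D$ exceeds $10^{-22}$ times an explicit product of norms of $D$ (Theorem 4.4).

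The main result is Theorem 5.2. It states that RH is equivalent to the existence theorem, and also to the formula
$$h^0(D)-h^1(D)+h^2(D)=\tfrac12D\bullet D=\mathfrak s(f,f),\qquad h^j(D)\ge0,$$
for all smooth Frobenius divisors. In Sect. 5.3 we identify $h^0$ with an area, and hence with a continuous dimension of the kind used in [10]. In Sect. 6 we show that the most direct reading of the strategy, in which $D$ is moved to an effective combination of the $\Psi_\lambda$, fails even when $D\bullet D$ is almost maximal.

We do not obtain a new proof of RH. A proof by Alpöge and Claude, using a different method, is expounded in [1]. We have not checked it, and no argument below uses it. Granting it, the existence theorem, the Riemann–Roch formula and the area formula hold without hypothesis. Our cohomology belongs to the cone just described, and we do not derive it from the structure sheaf of the topos. When neither $D$ nor $-D$ has a strict section, we obtain $h^1(D)$ only as a number.

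Several ideas come from finite-dimensional geometry. The positive part as a largest nef subdivisor is due to Bauer [4], and abstract versions for finite sums of curves are in [5, 17]. The duality arguments are modelled on [6, 24], and the convex bodies on [16]. Tropical linear systems go back to [3]. For tropical surfaces see [2, 7], and [20] for the Riemann–Roch inequality in the abelian and toric cases. Dirichlet forms were applied to Weil's form on short intervals by Suzuki [21]. In our setting the curves form a continuum, each has self-intersection $-\infty$, and all primes contribute.

## 2 The geometry behind Weil's quadratic form

In this section we split the intersection form into an energy and a locally bounded part. We then use the explicit formula to adjoin the two fibers of the square. All divisors are real.

### 2.1 Frobenius divisors

Write $f(\lambda)=\lambda^{-1/2}F(\log\lambda)$ and $C_x=e^{-x/2}\Psi_{e^x}$. Then $\int f(\lambda)\Psi_\lambda\,d^*\lambda=\int F(x)C_x\,dx$, and we identify this divisor with the function $F$. Put $k(t)=\int F(x)G(x-t)\,dx$. With $\mathfrak s$ as in [11, Sect. 3.1], the intersection number $F\bullet G:=\mathfrak s(f,g)+\mathfrak s(g,f)$ is
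$$\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\big(k(\log n)+k(-\log n)\big)+\int_0^\infty\frac{e^{3t/2}(k(t)+k(-t))-2k(0)}{e^{2t}-1}\,dt+(\log\pi+\gamma_0)\,k(0),$$
where $\gamma_0$ is Euler's constant. On the diagonal this is twice the number written $D\bullet D$ in [11]. The symbol $F^2$ always means $F\bullet F$.

Consider the positive even measure on $\mathbb R\setminus\{0\}$
$$\nu=\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}(\delta_{\log n}+\delta_{-\log n})+\frac{e^{-|t|/2}}{1-e^{-2|t|}}\,dt .$$
For a suitable constant $c$ one has
$$F\bullet G=-\mathcal E(F,G)+B(F,G),\tag{2.1}$$
where
$$\mathcal E(F,G)=\frac12\int_{|t|<1/2}\int\big(F(x)-F(x-t)\big)\big(G(x)-G(x-t)\big)\,dx\,d\nu(t),\qquad B(F,G)=c\,k(0)+\int_{|t|\ge1/2}k\,d\nu .$$
The form $B$ is bounded on $L^2(I)$ for every compact interval $I$.

Let $\mathrm{Div}$ be the space of bounded measurable functions of compact support with $\mathcal E(F,F)<\infty$, modulo null functions. The pairing (2.1) is defined on $\mathrm{Div}$. The *smooth* divisors form the subspace $\mathrm{Div}^\infty=C_c^\infty(\mathbb R)$. A *mollifier* is an even function $\varphi\ge0$ in $C_c^\infty(\mathbb R)$ with integral $1$.

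**Lemma 2.1.**

(i) *$\mathrm{Div}$ is stable under products, maxima $\vee$ and minima $\wedge$.*

(ii) *If $F,G\ge0$ and $FG=0$, then $F\bullet G\ge0$.*

(iii) *For a mollifier $\varphi$ one has $(F*\varphi)\bullet G=F\bullet(G*\varphi)$. As the support of $\varphi$ shrinks to $0$, $F*\varphi\to F$ in $L^2$ and in energy, so that intersection numbers converge.*

(iv) *A uniformly bounded set of divisors with a common compact support and bounded energy has compact $L^2$-closure, contained in $\mathrm{Div}$. On this closure $F\mapsto F^2$ is upper semicontinuous.*

*Proof.* (i) The increments of the new function are bounded by a constant times the sum of those of the given ones.

(ii) Here $k\ge0$ and $k(0)=0$, so $F\bullet G=\int k\,d\nu$.

(iii) The form $\mathcal E$ is the Fourier multiplier with symbol $m(\tau)=\int_{|t|<1/2}(1-\cos\tau t)\,d\nu(t)$. The convergence follows by dominated convergence, and the identity by translation invariance.

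(iv) On $|t|<1/2$ the measure $\nu$ is absolutely continuous and has infinite mass. By the Riemann–Lebesgue lemma, $m(\tau)\to\infty$ as $|\tau|\to\infty$. The Kolmogorov–Riesz criterion gives compactness. The energy is lower semicontinuous by Fatou's lemma, and $B$ is continuous. ∎

### 2.2 The explicit formula and the two fibers

For smooth $F$, the intersection number of $F$ with $C_x$ is
$$LF(x)=c\,F(x)+\int\big(F(x-t)-1_{|t|<1/2}F(x)\big)\,d\nu(t),$$
in the sense that $F\bullet G=\int LF(x)G(x)\,dx$ for all $G\in\mathrm{Div}$.

Put $\hat F(z)=\int F(x)e^{zx}dx$. The two *degrees* of $F$ are $d_\pm(F)=\hat F(\pm\frac12)$. For a non-trivial zero $\rho$ of $\zeta$ put $z_\rho=\rho-\frac12$ and $\gamma=\Im\rho$. Sums over $\rho$ count multiplicities. The explicit formula ([23]; see [9, Sect. 2.1] for the normalization) states that for smooth $F,G$
$$LF(x)=d_-(F)e^{x/2}+d_+(F)e^{-x/2}-\sum_\rho\hat F(-z_\rho)e^{z_\rho x},\tag{2.2}$$
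$$F\bullet G=d_+(F)d_-(G)+d_-(F)d_+(G)-\sum_\rho\hat F(-z_\rho)\hat G(z_\rho).\tag{2.3}$$
We use the right-hand sides to extend $L$ and $\bullet$ to the space $\mathcal S$ of smooth functions all of whose derivatives decay faster than every exponential. Let $X=[-\infty,\infty]$ and
$$\ell F(x)=\frac{LF(x)}{2\cosh(x/2)}.$$

**Lemma 2.2.** *Let $F\in\mathcal S$.*

(i) *The function $\ell F$ extends continuously to $X$, with $\ell F(\pm\infty)=d_\mp(F)$.*

(ii) *Let $\beta\in C_c^\infty(\mathbb R)$ be even, with $0\le\beta\le1$ and $\beta=1$ near $0$. The truncations $F_R(x)=\beta(x/R)F(x)$ satisfy $\ell F_R\to\ell F$ uniformly as $R\to\infty$. Degrees and intersection numbers converge too.*

*Proof.* One has $|\Re z_\rho|<\frac12$, $\sum|z_\rho|^{-2}<\infty$ and $|z_\rho|^2|\hat F(z_\rho)|\le\int|F''|e^{|x|/2}dx$. Dominated convergence in (2.2) gives (i). The same bound, applied to $F-F_R$, gives (ii). ∎

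Thus the two end points of $X$ play the role of the two fibers.

**Definition 2.3.** A divisor $F$ is *effective* if $F\ge0$. It is *nef* if $F\bullet U\ge0$ for all effective $U\in\mathrm{Div}$. It is *strictly nef* if it is smooth and $\ell F>0$ on $X$. It is *ample* if it is strictly nef and $F^2>0$.

A smooth $F$ is nef exactly when $\ell F\ge0$. If $P$ is nef, so is $P*\varphi$. By Lemma 2.2 (i), nef divisors therefore have non-negative degrees, and strictly nef divisors have positive degrees.

Let $\Phi\in\mathcal S$ be Riemann's positive even function with $\hat\Phi(z)=\xi(\frac12+z)/\xi(1)$ [22, Sect. 10.1]. By (2.2) and (2.3), $\ell\Phi=1$ and $\Phi^2=2$. Truncating $\Phi$ gives an effective ample divisor $H$, which we fix.

Assume RH for the rest of this subsection. By (2.3) and mollification,
$$W(F):=2d_+(F)d_-(F)-F^2\ge0\qquad\text{for all }F\in\mathrm{Div}.$$
Hence $F^2$ is $\frac12(d_+(F)+d_-(F))^2$ minus a positive semidefinite form. On the set
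$$\mathcal C=\{F\in\mathrm{Div}\mid F^2>0,\ d_+(F)>0\}$$
both degrees are positive. The usual properties of a Lorentzian form hold: $\mathcal C$ is convex, one has
$$F\bullet G\ge\sqrt{F^2\,G^2}\qquad(F,G\in\mathcal C),\tag{2.4}$$
and the form is negative semidefinite on the orthogonal of any element of $\mathcal C$.

### 2.3 Rational functions

View $\mathbb R$ as the vertex set of a graph in which $x$ and $x-t$ are joined with weight $d\nu(t)$. The cone over this graph carries two families of curves: the rays, and the boundary curves $C_x$ at their far ends.

On a finite balanced fan, the piecewise linear function with slope $P(x)$ on the ray $x$ has a pole of order $P(x)$ along $C_x$. Its corner locus gives that ray the weight $LP(x)$, where $L$ is the tropical Laplacian up to sign (*cf.* [2]). We therefore think of $P$ as a rational function with divisor
$$\operatorname{div}(P)=\int LP(x)\,[\text{ray }x]\,dx-\int P(x)\,C_x\,dx .$$
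The Riemann–Roch problem $D+\operatorname{div}(P)\ge0$ then asks for $P$ to be nef and $P\le D$. This picture motivates the definitions below. The proofs do not depend on it.

## 3 Cohomology in characteristic one

Nothing in this section assumes RH. The idempotent structure of both cohomology monoids comes from one inequality of Kato type, which we prove first.

### 3.1 Kato's inequality

We write $Z_\pm=(\pm Z)\vee0$.

**Lemma 3.1.** *Let $Z,U\in\mathrm{Div}$ with $U\ge0$, and put $\chi=(Z_+/\varepsilon)\wedge1$. As $\varepsilon\to0$,*
$$Z_+\bullet U\ge Z\bullet(\chi U)-o(1).$$

*Proof.* One has
$$Z_+\bullet U-Z\bullet(\chi U)=Z_+\bullet((1-\chi)U)+Z_-\bullet(\chi U).$$
The last term is non-negative by Lemma 2.1 (ii). Write $Z_+=(Z-\varepsilon)_++\varepsilon\chi$. Since $(Z-\varepsilon)_+(1-\chi)=0$, the same lemma reduces the claim to $\varepsilon\chi\bullet((1-\chi)U)\ge-o(1)$.

The contribution of $B$ to this number is $O(\varepsilon)$. If $\Delta$ denotes the increment from $y$ to $x$, then
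$$\Delta((1-\chi)U)=-U(x)\Delta\chi+(1-\chi(y))\Delta U.$$
Consequently $\Delta\chi\cdot\Delta((1-\chi)U)\le|\Delta\chi||\Delta U|$, and
$$\mathcal E(\varepsilon\chi,(1-\chi)U)\le\mathcal E(\varepsilon\chi,\varepsilon\chi)^{1/2}\mathcal E(U,U)^{1/2}.$$
The right-hand side tends to $0$ by dominated convergence, because $|\Delta(\varepsilon\chi)|\le\min(|\Delta Z|,\varepsilon)$. ∎

### 3.2 The monoids $H^0$ and $H^1$

For $F\le G$ we write $[F,G]=\{U\in\mathrm{Div}\mid F\le U\le G\}$.

**Definition 3.2.** For $D\in\mathrm{Div}$ put
$$H^0(D)=\{P\in\mathrm{Div}\mid P\le D,\ P\text{ nef}\},$$
$$H^1(D)=\{N\in\mathrm{Div}\mid N\ge0,\ \ U^2\le0\text{ and }(D-N)\bullet U\le0\text{ for all }U\in[0,N]\}.$$
Their dimensions are
$$h^0(D)=\sup\big(\{0\}\cup\{\tfrac12P^2\mid P\in H^0(D)\}\big),\qquad\dim H^1(D)=\sup_{N\in H^1(D)}\big(-\tfrac12N^2\big).$$
The elements of $H^0(D)$ are the *sections* of $D$. A section is *strict* if it is strictly nef. The divisor $D$ is *big* if $h^0(D)>0$.

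In both sets addition is the maximum $\vee$. The neutral element is $0$ for $H^1$, and an adjoined element $-\infty$ for $H^0$. The pointwise sum, which is the product of characteristic one, maps $H^0(D)\times H^0(D')$ to $H^0(D+D')$.

**Theorem 3.3.** *For every $D\in\mathrm{Div}$ the set $H^0(D)$ is stable under $\vee$. Suppose that $D$ has a strict section $A$. Then:*

(i) *There is a largest section $P_D$. One has $P_D^2\ge D^2$, and $P_D^2\ge P^2$ for every section $P$.*

(ii) *Put $N_D=D-P_D$. For all $U\in[0,N_D]$ one has $P_D\bullet U=0$ and $U^2\le0$.*

(iii) *$H^1(D)$ is stable under $\vee$, its largest element is $N_D$, and $\dim H^1(D)=-\frac12N_D^2$.*

(iv) *$H^0(-D)$ is empty. If $D$ is big, in particular if $D^2>0$, then*
$$h^0(D)-\dim H^1(D)=\tfrac12D^2 .$$

*Proof.* Let $P,Q$ be nef and $U\ge0$. Lemma 3.1 with $Z=Q-P$ gives
$$(P\vee Q)\bullet U=P\bullet U+Z_+\bullet U\ge P\bullet((1-\chi)U)+Q\bullet(\chi U)-o(1).$$
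Both terms are non-negative, so $P\vee Q$ is nef.

(i) On $[A,D]$ the term $B(R,R)$ is bounded. A maximizing sequence for $R\mapsto R^2$ therefore has bounded energy. By Lemma 2.1 (iv) the maximum is attained and the set of maximizers is compact in $L^2$. Let $P_D$ be a maximizer with the largest integral. Since $D\in[A,D]$, one has $P_D^2\ge D^2$.

We show that $P_D$ is nef. Let $U\ge0$ and $Z=P_D-A\ge0$, and take $\chi$ as in Lemma 3.1. For small $\delta>0$ the divisor $P_D-\delta\chi U$ lies in $[A,D]$, so maximality gives $P_D\bullet(\chi U)\ge0$. Lemma 3.1 then yields
$$P_D\bullet U=A\bullet U+Z\bullet U\ge A\bullet((1-\chi)U)+P_D\bullet(\chi U)-o(1)\ge-o(1).$$

If $P\le Q$ are nef, then $Q^2-P^2=(Q-P)\bullet(Q+P)\ge0$. Hence for any section $P$ the divisor $P\vee P_D$ is again a maximizer. Comparing integrals gives $P\le P_D$, and then $P^2\le P_D^2$.

(ii) For $U\in[0,N_D]$ and $0<\delta\le1$, maximality gives $2\delta\,P_D\bullet U+\delta^2U^2\le0$. Letting $\delta\to0$ and using that $P_D$ is nef, we get $P_D\bullet U=0$. Then $U^2\le0$.

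(iii) By (ii), $N_D\in H^1(D)$. Let $N\in H^1(D)$. For $0<\delta<1$ put $Q=(1-\delta)P_D+\delta A$, $M=D-Q\ge0$ and $U=(N-M)_+\in[0,N]$. If $U\ne0$, then $Q\bullet U>0$ because $A$ is strictly nef. This gives the contradiction
$$0<Q\bullet U-(D-N)\bullet U=(N-M)\bullet U=U^2-(N-M)_-\bullet U\le0 .$$
Thus $N\le M$, and letting $\delta\to0$ gives $N\le N_D$.

Let $N,N'\in H^1(D)$ and $U\in[0,N\vee N']$. Then $U\le N_D$, so $U^2\le0$. It remains to prove $(D-N\vee N')\bullet U\le0$. Since $U=(U\wedge N)+(U-N)_+$ with $(U-N)_+\le N'$, we may assume by symmetry that $U\le N$. Lemma 3.1 with $Z=N'-N$ gives
$$(D-N\vee N')\bullet U\le(D-N)\bullet((1-\chi)U)+(D-N')\bullet(\chi U)+o(1).$$
Both terms are non-positive, because $(1-\chi)U\le N$ and $\chi U$ is bounded by a multiple of $N'$. So $N\vee N'\in H^1(D)$.

If $|V|$ is bounded by a multiple of $N_D$, then $V^2=|V|^2-4V_+\bullet V_-\le0$. The Cauchy–Schwarz inequality thus applies on the span of $N$ and $N_D$. Using $P_D\bullet N=0$, we obtain
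$$-N^2\le-D\bullet N=-N_D\bullet N\le(-N_D^2)^{1/2}(-N^2)^{1/2}.$$
Hence $-N^2\le-N_D^2$.

(iv) One has $d_\pm(D)\ge d_\pm(A)>0$, while a divisor with a section has non-negative degrees. So $H^0(-D)$ is empty. If $D^2>0$, then $D$ is big by (i). For big $D$ one has $h^0(D)=\frac12P_D^2$, and (ii) gives $D^2=P_D^2+N_D^2$. ∎

**Remark 3.4.** For a big divisor on a smooth projective surface, the numbers $\frac12P_D^2$ and $-\frac12N_D^2$ are the limits of $h^0(nD)/n^2$ and $h^1(nD)/n^2$ [15]. They scale quadratically, so no canonical divisor or Todd term appears.

## 4 The existence theorem

We now look for a strict section of a smooth divisor $D$. One player chooses an effective $N$, the other chooses $x\in X$, and the first player wins if $\ell(D-N)(x)>0$. We show that the second player has no mixed strategy which defeats every $N$.

### 4.1 Mixed strategies

For a probability measure $\mu$ on $X$ and $F\in\mathcal S$, put $\mu\bullet F=\int\ell F\,d\mu$. Thus $\mu$ represents an effective combination of the $C_x$ and the two fibers. We call $\mu$ *nef* if $\mu\bullet F\ge0$ for all effective $F\in\mathrm{Div}^\infty$. By Lemma 2.2 (ii) the inequality then holds for all $F\ge0$ in $\mathcal S$.

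**Proposition 4.1.** *If $D\in\mathrm{Div}^\infty$ has no strict section, there is a nef probability measure $\mu$ with $\mu\bullet D\le0$.*

*Proof.* The convex set $\{\ell(D-N)\mid N\in\mathrm{Div}^\infty,\ N\ge0\}$ does not meet the open cone of strictly positive functions in $C(X)$. By the Hahn–Banach and Riesz theorems there is a probability measure $\mu$ with $\mu\bullet D\le\mu\bullet N$ for all such $N$. Taking $N=0$ gives $\mu\bullet D\le0$. Rescaling $N$ gives $\mu\bullet N\ge0$. ∎

For $|\Re z|<\frac12$, and for $z=\pm\frac12$, the function $e^{zx}/(2\cosh(x/2))$ extends continuously to $X$. Let $\hat\mu(z)$ be its integral against $\mu$, and put $e_\pm=\hat\mu(\pm\frac12)$. Then $e_++e_-=1$. Formula (2.2) and Hölder's inequality give
$$\mu\bullet F=d_-(F)e_++d_+(F)e_--\sum_\rho\hat F(-z_\rho)\hat\mu(z_\rho),\tag{4.1}$$
$$|\hat\mu(z)|\le e_+^{1/2+\Re z}\,e_-^{1/2-\Re z}.\tag{4.2}$$

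The next lemma says that a divisor which is effective and nef has non-negative self-intersection.

**Lemma 4.2.** *If $\mu$ is nef, then for every $Y>0$*
$$\sum_\rho e^{z_\rho^2/Y^2}\hat\mu(z_\rho)\hat\mu(-z_\rho)\le2e^{1/(4Y^2)}e_+e_- .$$

*Proof.* Let $g$ be the Gaussian with $\hat g(z)=e^{z^2/Y^2}$. Applying (4.1) to $g(\cdot-y)\ge0$ gives
$$e^{1/(4Y^2)}\big(e^{-y/2}e_++e^{y/2}e_-\big)-\sum_\rho e^{z_\rho^2/Y^2}e^{-z_\rho y}\hat\mu(z_\rho)\ge0 .$$
After division by $2\cosh(y/2)$, the series converges uniformly and the inequality extends to $y\in X$. Integrate it against $\mu$. ∎

### 4.2 Existence under RH

**Theorem 4.3.** *Assume RH. If $D\in\mathrm{Div}^\infty$ and $D^2>0$, then $D$ or $-D$ has a strict section and is big. It is $D$ when $D\in\mathcal C$.*

*Proof.* After a change of sign, $d_\pm=d_\pm(D)>0$. Let $\mu$ be nef. All $z_\rho$ are imaginary, so letting $Y\to\infty$ in Lemma 4.2 gives $\sum|\hat\mu(z_\rho)|^2\le2e_+e_-$. Also $\sum|\hat D(z_\rho)|^2=W(D)<2d_+d_-$. By (4.1) and Cauchy–Schwarz,
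$$\mu\bullet D\ge d_-e_++d_+e_--\sqrt{2W(D)\,e_+e_-}\,.$$
This is positive: by the inequality of arithmetic and geometric means if $e_+e_->0$, and trivially otherwise. Proposition 4.1 gives a strict section, and Theorem 3.3 (iv) shows that $D$ is big. ∎

### 4.3 Existence without RH

We use two published facts. Every non-trivial zero with $|\gamma|\le T:=3\cdot10^{12}$ lies on the critical line [18]. Moreover $\sum_\rho\gamma^{-2}<0.05$ [19, Lemma 17]. For smooth $D$ put
$$M_\pm(D)=\int|D^{(4)}(x)|\,e^{\pm x/2}dx .$$

**Theorem 4.4.** *Let $D\in\mathrm{Div}^\infty$ satisfy $D^2>10^{-22}M_+(D)M_-(D)$. Then $D$ or $-D$ has a strict section, and the Riemann–Roch formula of Theorem 3.3 (iv) holds for it.*

*Proof.* Write $d_\pm$, $M_\pm$ for the degrees and norms of $D$, and put $M=M_+M_-$. Integration by parts and Hölder's inequality give
$$|d_\pm|\le16M_\pm,\qquad|\hat D(z_\rho)|\le\gamma^{-4}M_+^{1/2+\Re z_\rho}M_-^{1/2-\Re z_\rho}.\tag{4.3}$$
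Let $V=\sum_{|\gamma|\le T}|\hat D(z_\rho)|^2$. Since $|\gamma|>14$, one has $V\le0.05\cdot14^{-6}M<10^{-8}M$. The zeros with $|\gamma|>T$ contribute at most $0.05\,T^{-6}M$ in absolute value to the expression (2.3) for $D^2$. With $\eta=10^{-19}$, the hypothesis therefore gives
$$2d_+d_->(1+\eta)V+9\cdot10^{-23}M.\tag{4.4}$$
After a change of sign, $d_\pm>0$.

Put $\varepsilon=3\cdot10^{-25}$ and $a_\pm=d_\pm-\varepsilon M_\pm$. By (4.3) and (4.4),
$$2a_+a_-\ge2d_+d_--64\varepsilon M>(1+\eta)V.\tag{4.5}$$
If both $a_\pm$ were negative we would have $d_+d_-<\varepsilon^2M$, contrary to (4.4). So both are positive.

Let $\mu$ be nef and $Y=T/10$. Put $w_\rho=e^{-\gamma^2/(2Y^2)}$ for $|\gamma|\le T$, and $w_\rho=0$ otherwise. One has
$$\sum_{|\gamma|>T}e^{-\gamma^2/Y^2}\le0.05\,T^2e^{-100}<2\cdot10^{-20},$$
and $|\hat\mu(z)\hat\mu(-z)|\le e_+e_-$ by (4.2). Hence Lemma 4.2 gives
$$\sum_\rho w_\rho^2|\hat\mu(z_\rho)|^2\le2(1+\eta)e_+e_- .$$

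For every zero, $1-w_\rho\le\gamma^2/(2Y^2)$. By (4.2) and (4.3), also $|\hat D(-z_\rho)\hat\mu(z_\rho)|\le\gamma^{-4}(M_-e_++M_+e_-)$. Since $0.05/(2Y^2)<\varepsilon$,
$$\sum_\rho(1-w_\rho)|\hat D(-z_\rho)\hat\mu(z_\rho)|\le\varepsilon(M_-e_++M_+e_-).$$
Now split the sum in (4.1) with the weights $w_\rho$ and $1-w_\rho$, and apply Cauchy–Schwarz to the first part. This gives
$$\mu\bullet D\ge a_-e_++a_+e_--\sqrt{2(1+\eta)Ve_+e_-}\,,$$
which is positive by (4.5). Proposition 4.1 and Theorem 3.3 complete the proof. ∎

## 5 The Riemann–Roch formula

Theorems 3.3 and 4.3 settle the case $D^2>0$. To treat all divisors we give a definition of $h^1$ which does not presuppose a section. We then show that it agrees with the dimension of $H^1$ on big divisors.

### 5.1 Statement

For ample $A$, let $D_A=D-\dfrac{D\bullet A}{A^2}A$ be the component of $D$ orthogonal to $A$.

**Definition 5.1.** For $D\in\mathrm{Div}^\infty$ put
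$$h^1(D)=\inf_{A\text{ ample}}\big(-\tfrac12D_A^2\big),\qquad h^2(D)=h^0(-D).$$

As suggested in [11], $h^2$ is defined through Serre duality. The duality $h^1(-D)=h^1(D)$ is immediate.

**Theorem 5.2.** *The following are equivalent.*

(i) *The Riemann Hypothesis holds.*

(ii) *For every $D\in\mathrm{Div}^\infty$ one has $h^1(D)\ge0$ and*
$$h^0(D)-h^1(D)+h^2(D)=\tfrac12D\bullet D .$$

(iii) *For every $D\in\mathrm{Div}^\infty$ with $D\bullet D>0$, the divisor $D$ or the divisor $-D$ has a section.*

*When these conditions hold, every big $D\in\mathrm{Div}^\infty$ has a strict section and $h^1(D)=\dim H^1(D)$.*

### 5.2 Proof of the formula

The main point left is that $h^0$ tends to $0$ at the boundary of the set of big divisors.

**Lemma 5.3.** *Assume RH and let $D\in\mathrm{Div}^\infty$.*

(i) *If $D\ge R$ for some $R\in\mathcal C$, then $D$ is big and has a strict section. In particular, every big $D$ has a strict section, and $P_D\in\mathcal C$.*

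(ii) *The set of $t$ for which $D+tH$ is big is an interval $(t_0,\infty)$ with $t_0\in\mathbb R$, and $h^0(D+tH)\to0$ as $t\downarrow t_0$.*

*Proof.* (i) Take $\beta\ge0$ in $\mathrm{Div}^\infty$ equal to $1$ near the support of $D$. Given $\varepsilon>0$, a sufficiently narrow mollifier satisfies $D*\varphi\le D+\varepsilon\beta$. So $R'=R*\varphi-\varepsilon\beta\le D$. This divisor is smooth, and it lies in $\mathcal C$ when $\varepsilon$ is small and $\varphi$ is narrow. By Theorem 4.3 it is big and has a strict section. Its sections are sections of $D$.

Finally, a nef divisor of positive square lies in $\mathcal C$, since its degrees are non-negative and their product is positive.

(ii) The set is stable under increasing $t$, because $H\ge0$. It contains all large $t$, for which $D+tH\in\mathcal C$. It is bounded below, because big divisors have positive degrees. Let $t_0$ be its infimum.

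Let $t$ belong to the set and put $P=P_{D+tH}$. By (2.4), $P\bullet H>0$. For $0\le s<s_0:=P^2/(2P\bullet H)$ one has $(P-sH)^2>0$. The degrees cannot vanish along this path, so $P-sH\in\mathcal C$. By (i), $D+(t-s)H$ is big. Hence $t>t_0$ and $s_0\le t-t_0$. As $H$ is nef,
$$h^0(D+tH)=\tfrac12P^2\le(t-t_0)\,P\bullet H\le(t-t_0)\,(D+tH)\bullet H .\qquad∎$$

*Proof of Theorem 5.2.* (i)⇒(ii). Ample divisors lie in $\mathcal C$, so $D_A^2\le0$ and $h^1(D)\ge0$. Put $\theta(A)=D\bullet A/\sqrt{A^2}$. Then $-D_A^2=\theta(A)^2-D^2$, and the formula to be proved is
$$\inf_{A\text{ ample}}\theta(A)^2=2h^0(D)+2h^0(-D).\tag{5.1}$$
If $P\in\mathcal C$ is nef, the divisors $P*\varphi+\varepsilon H$ are ample for narrow $\varphi$ and small $\varepsilon>0$. By Lemma 2.1 (iii), $\theta(P)$ is therefore a limit of values of $\theta$ on ample divisors.

Suppose that $D$ is big. Then $h^0(-D)=0$ by Lemma 5.3 (i) and Theorem 3.3 (iv). For ample $A$, inequality (2.4) gives
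$$D\bullet A\ge P_D\bullet A\ge\sqrt{P_D^2A^2}\,.$$
On the other hand $D\bullet P_D=P_D^2$, so $\theta(P_D)^2=P_D^2$. This proves (5.1). Comparison with Theorem 3.3 (iv) gives $h^1(D)=\dim H^1(D)$. The case where $-D$ is big is symmetric.

Suppose that neither $D$ nor $-D$ is big. Then $t_0\ge0$ in Lemma 5.3 (ii). For $t>t_0$ and $P=P_{D+tH}$ one has
$$D\bullet P=P^2-t\,H\bullet P\le P^2 .$$
So $\theta(P)\le\sqrt{P^2}$, which tends to $0$ as $t\downarrow t_0$. Hence $\inf\theta\le0$ on ample divisors. The same argument for $-D$ gives $\sup\theta\ge0$. The ample divisors form a convex set, so the values of $\theta$ form an interval. Therefore $\inf\theta^2=0$, which is (5.1).

(ii)⇒(iii). If $D^2>0$, then $h^0(D)+h^0(-D)>0$.

(iii)⇒(i). By Weil's criterion [12, Proposition C.1], RH holds if $F^2\le0$ for all $F\in\mathrm{Div}^\infty$ with $d_\pm(F)=0$. Suppose that such an $F$ has $F^2>0$. Choose $G\in\mathrm{Div}^\infty$ with $d_+(G)>0>d_-(G)$. For small $\varepsilon>0$ the divisor $D=F+\varepsilon G$ has $D^2>0$. But $D$ and $-D$ each have a negative degree, so neither has a section. ∎

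### 5.3 The dimension as an area

Assume RH and let $D\in\mathrm{Div}^\infty$ be big. By Lemma 5.3, the $t\ge0$ for which $D-tH$ is big form a bounded interval $[0,\tau)$. Put $P_t=P_{D-tH}$ and $y_D(t)=P_t\bullet H$. Following [16], let $\Delta(D)$ be the closure of
$$\{(t,y)\mid0\le t<\tau,\ 0\le y\le y_D(t)\}\subset\mathbb R^2 .$$

**Theorem 5.4.** *Assume RH and let $D,D'\in\mathrm{Div}^\infty$ be big.*

(i) *$\Delta(D)$ is a convex body, and $\Delta(D)+\Delta(D')\subset\Delta(D+D')$.*

(ii) *The area of $\Delta(D)$ is $h^0(D)$.*

*Proof.* (i) The divisor $P_{D-tH}+P_{D'-t'H}$ is a section of $D+D'-(t+t')H$, and it lies in $\mathcal C$. It is dominated by the largest section. Since $H$ is nef,
$$y_D(t)+y_{D'}(t')\le y_{D+D'}(t+t').$$
This gives the inclusion. Together with $y_{aD}(at)=a\,y_D(t)$ for $a>0$, it shows that $y_D$ is concave. Moreover $0<y_D(t)\le D\bullet H$.

(ii) Write $y=y_D$ and let $0\le s<t<\tau$. As $P_t+(t-s)H$ is a section of $D-sH$, one has
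$$P_s-P_t=(t-s)H+U,\qquad U=N_{D-tH}-N_{D-sH}\in[0,N_{D-tH}].$$
In particular $0\le U\bullet H\le y(s)-y(t)$. By Theorem 3.3 (ii), $U\bullet P_t=0$ and $U^2\le0$. Hence
$$0\le U\bullet P_s=(t-s)\,U\bullet H+U^2\le(t-s)\big(y(s)-y(t)\big).$$
Since $P_s^2-P_t^2=(t-s)(y(s)+y(t))+U\bullet P_s$, we obtain
$$(t-s)\,y(t)\le h^0(D-sH)-h^0(D-tH)\le(t-s)\,y(s).$$
Passing to Riemann sums gives $h^0(D)-h^0(D-tH)=\int_0^ty$. As $t\uparrow\tau$, the term $h^0(D-tH)$ tends to $0$ by Lemma 5.3 (ii). ∎

**Remark 5.5.**

1. Let $S_m=\Delta(D)\cap m^{-1}\mathbb Z^2$. The tropical polynomials $\max_{a\in S_m}(c_a+\langle a,\cdot\rangle)$ with real coefficients are parametrized by the concave functions on $S_m$. These form a cone of topological dimension $\#S_m$, and $m^{-2}\#S_m\to h^0(D)$. With $m=p^n$ this is the two-variable form of the continuous dimension of [10].

2. For ample $D$ one has $h^0(D)=\frac12D^2$. The Brunn–Minkowski inequality for the bodies $\Delta(D)$ then reduces to the Hodge index inequality (2.4) for ample divisors.

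## 6 The need for non-linear sections

A function with $LP=0$ is linear on the cone of Sect. 2.3. Examples are the elements of degrees zero in the range of the summation map $E$ of [11], whose transforms are divisible by $\zeta(\frac12+z)$. One might hope to use only such functions, and so to move $D$ to an effective combination of Frobenius correspondences and fibers. We show, without assuming RH, that this is impossible. Under RH, the largest self-intersection of a divisor with both degrees equal to $1$ is $2$.

**Theorem 6.1.** *For every $\varepsilon>0$ there are $D\in\mathrm{Div}^\infty$ and a strictly nef $P$ such that*
$$d_+(D)=d_-(D)=1,\qquad D^2>2-\varepsilon,\qquad D\bullet P<0 .$$
*In particular, no non-negative measure on $X$ has the same intersection numbers as $D$ or as $-D$.*

*Proof.* At least two fifths of the zeros are simple and on the critical line [13], and there are $\asymp T\log T$ zeros up to height $T$. So there are simple zeros $\frac12+i\gamma$ and $\frac12+i\gamma'$, with $\gamma,\gamma'>0$, for which $\eta=|\gamma-\gamma'|>0$ is as small as we wish. Define a real even function $G\in\mathcal S$ by
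$$\hat G(z)=\hat\Phi(z)\,\big(z^2-\tfrac14\big)\Big(\frac b{z^2+\gamma^2}+\frac{b'}{z^2+\gamma'^2}\Big),$$
with real $b,b'$ chosen so that $\hat G(\pm i\gamma)=1$ and $\hat G(\pm i\gamma')=-1$. Then $\hat G$ vanishes at $\pm\frac12$ and at all other $z_\rho$. By (2.2) and (2.3),
$$G^2=-4,\qquad G\bullet\Phi=0,\qquad|LG(x)|=2|\cos\gamma x-\cos\gamma'x|\le2\eta|x| .$$

Put $P_0=\Phi+G/(2\eta)$ and $D_0=\Phi+2\eta G$. Since $\cosh(x/2)\ge1+x^2/8\ge|x|/\sqrt2$, one has $\ell P_0\ge1-1/\sqrt2$. Moreover
$$d_\pm(D_0)=1,\qquad D_0^2=2-16\eta^2,\qquad D_0\bullet P_0=-2 .$$
Choose $\eta$ with $16\eta^2<\varepsilon$, truncate $P_0$ and $D_0$ as in Lemma 2.2 (ii), and rescale the truncation of $D_0$. This gives $P$ and $D$.

Every non-negative measure on $X$ pairs non-negatively with $P$ and with $H$. Since $D\bullet P<0$, it cannot represent $D$. If $H$ is a sufficiently wide truncation of $\Phi$, then $D\bullet H$ is close to $D\bullet\Phi=2$, so the measure cannot represent $-D$ either. ∎

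**Remark 6.2.** Under RH these divisors do have sections when $\varepsilon<2$, by Theorem 4.3. The resulting effective divisor $D+\operatorname{div}(P)$ must involve the rays of the cone. Thus Riemann–Roch produces curves other than the graphs of Frobenius and the fibers.
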